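# Cartan determinants of dg algebras: the passage to ordinary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cartan determinant conjecture asserts that a finite-dimensional algebra of finite global dimension has Cartan determinant 1. Liu, Shen and Zhang have asked whether the same is true for smooth finite-dimensional dg algebras. We show that for connective dg algebras, and also for dg algebras with zero differential, their question is equivalent to the classical conjecture. The main step turns a silting object into a tilting object by adjoining exceptional objects, one for each negative degree. The conjecture itself, and the question for arbitrary dg algebras, are not decided.

*2020 Mathematics Subject Classification.* Primary 16E45, 16E10. Secondary 16E35, 18G80.

Let $k$ be an algebraically closed field, of any characteristic. Differentials raise the degree by 1, and $\operatorname{per}A$ denotes the derived category of perfect right modules over a dg algebra $A$. We write $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}(X,Y[i])$. The dg algebra $A$ is called *proper* if $H^*(A)$ is finite-dimensional, *connective* if $H^i(A)=0$ for $i>0$, and *smooth* if $A$ is perfect as a bimodule.

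For $A$ proper, the Grothendieck group $K_0(\operatorname{per}A)$ carries the Euler form
$$\chi(X,Y)=\sum_i(-1)^i\dim\operatorname{Hom}^i(X,Y).$$
If this group is free of finite rank, we denote by $\delta(A)$ the determinant of $\chi$ with respect to a basis. For an ordinary finite-dimensional algebra, $\delta(A)$ is the Cartan determinant, and smoothness means finite global dimension.

By a theorem of Eilenberg [Ei], a smooth finite-dimensional algebra satisfies $\delta(A)=\pm1$. The Cartan determinant conjecture says that the sign is always positive. Known cases include:

- global dimension two [Z];
- positively graded algebras [W];
- radical cube zero [FZ];
- finite representation type [En], [CG].

Liu, Shen and Zhang [LSZ, Question 1.3] ask whether $\delta(A)=1$ for every smooth finite-dimensional dg algebra. This question looks much wider than the conjecture. The entries of the Euler matrix may be negative, and $\operatorname{per}A$ need not have a tilting object. Our first result removes both difficulties in the connective case.

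**Theorem 1.** *Let $A$ be a non-zero proper dg algebra with $H^i(A)=0$ unless $-m\le i\le0$. Then there is an ordinary finite-dimensional algebra $B$ with a semiorthogonal decomposition*
$$\operatorname{per}B=\langle\operatorname{per}A,E_1,\dots,E_m\rangle,$$
*where the $E_i$ are exceptional objects. We have $\delta(B)=\delta(A)$, and $B$ has finite global dimension if and only if $A$ is smooth.*

The closest earlier results are the embedding theorems of Orlov [O], for finite-dimensional dg algebras, and of Raedschelders and Stevenson [RS], for proper connective ones. In the smooth case, they realize $\operatorname{per}A$ as an admissible subcategory of a category with a full exceptional collection. This gives $\delta(A)=\pm1$, as observed in [LSZ]. It does not control the sign, since the determinant of the complement is unknown. In Theorem 1 it is the *complement* which has a full exceptional collection.

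We can also treat many dg algebras with cohomology in positive degrees. A *weight grading* of $A$ is a decomposition $A=\bigoplus_{w\in\mathbb Z}A_w$ into subcomplexes such that $A_vA_w\subseteq A_{v+w}$. We call it *dominant* if $H^i(A_w)=0$ for $i>w$. A connective dg algebra has a dominant weight grading, namely $A=A_0$. So does a dg algebra with zero differential, namely $A_w=A^w$.

**Theorem 2.** *Let $A$ be a smooth proper dg algebra with a dominant weight grading. Then $K_0(\operatorname{per}A)$ is free of finite rank, and there is an ordinary finite-dimensional algebra $B$ of finite global dimension with $\delta(B)=\delta(A)$.*

**Corollary.** *For a fixed algebraically closed field $k$, the following assertions are equivalent.*

(i) *The Cartan determinant conjecture holds over $k$.*

(ii) *Every smooth proper connective dg algebra $A$ has $\delta(A)=1$.*

(iii) *Every smooth finite-dimensional dg algebra $A$ with zero differential has $\delta(A)=1$.*

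(iv) *Every smooth proper dg algebra $A$ with a dominant weight grading has $\delta(A)=1$.*

This is a reduction, not a proof of these assertions. It also leaves open the question of [LSZ] for dg algebras without a dominant weight grading.

Section 1 presents two examples. Theorem 1 is proved in section 2. Section 3 collects what is needed about weights, and section 4 contains the proof of Theorem 2.

## 1. Two examples.

Given a dg algebra $A$, let $A^+$ be the dg category with two objects $P,E$ and morphism complexes
$$A^+(P,P)=A,\qquad A^+(P,E)=A,\qquad A^+(E,E)=k,\qquad A^+(E,P)=0.$$
Composition is given by the multiplication of $A$. We also regard $A^+$ as a triangular matrix dg algebra; it is the one-point extension of $A$ by the regular module.

**Example 1.** Let $A=k[x]/(x^2)$, with $x$ of degree $-1$ and with zero differential. Then $\delta(A)=0$. Let $P'$ be the cone of the map $P\to E$ given by $1\in A$.

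The calculation in Lemma 2 below shows that each of the four graded Hom spaces between $P'$ and $E$ is one-dimensional and concentrated in degree zero. Thus $P'\oplus E$ is a tilting object. Its endomorphism ring is given by an oriented cycle with two vertices and radical square zero. All entries of its Cartan matrix equal 1, so the determinant is again 0.

**Example 2.** Now let $A=k[x]/(x^2)$ with $x$ of degree $1$. The bar resolution shows that the simple module $S=k$ has an infinite-dimensional endomorphism ring in the derived category. Extension by zero along a one-point extension is fully faithful, so this remains true after any number of such extensions.

Over an ordinary finite-dimensional algebra, a complex with finite-dimensional cohomology has a finite-dimensional endomorphism ring. Therefore no iterated one-point extension of $A$ is Morita equivalent to an ordinary finite-dimensional algebra. This shows that properness alone does not suffice for the construction in section 2. Note that this $A$ is not smooth.

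## 2. The proof of Theorem 1.

An object $T$ of $\operatorname{per}A$ is *silting* if it generates $\operatorname{per}A$ as a thick subcategory and $\operatorname{Hom}^i(T,T)=0$ for $i>0$. We will use three known results.

**(a)** If $T$ generates $\operatorname{per}A$ as a thick subcategory, then its derived endomorphism algebra is Morita equivalent to $A$ [K]. Smoothness is invariant under Morita equivalence [LS].

**(b)** A triangular matrix dg algebra is smooth if and only if its two diagonal dg algebras are smooth and its off-diagonal bimodule is perfect [LS].

**(c)** If $A$ is proper and $T$ is silting, then the isomorphism classes of the indecomposable summands of $T$ give a basis of $K_0(\operatorname{per}A)$ [AI]. In particular, $\delta(A)$ is defined for any proper connective dg algebra.

**Lemma 1.** *Let $A$ be proper and connective. Then $A^+$ is proper and connective, the object $E$ is exceptional, and $\operatorname{per}A^+=\langle\operatorname{per}A,E\rangle$. We have $\delta(A^+)=\delta(A)$, and $A^+$ is smooth if and only if $A$ is smooth.*

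Proof. The assertions of the first sentence follow from the definition of $A^+$, since $P$ generates a copy of $\operatorname{per}A$ and $\operatorname{Hom}^*(E,P)=0$.

By (c), a basis of $K_0(\operatorname{per}A^+)$ is given by the indecomposable summands of $P$, one from each isomorphism class, together with $E$. For this basis the Euler matrix is block triangular. Its diagonal blocks are the Euler matrix of $A$ and the number 1. Thus $\delta(A^+)=\delta(A)$.

The last assertion follows from (b), since the bimodule $A$ is free over $A\otimes k$. ∎

We now apply a left mutation, in the sense of Aihara and Iyama [AI], to the summand $P$ of the silting object $P\oplus E$. That the result is again silting is part of their general theory. What matters here is that the lowest degree goes up.

**Lemma 2.** *Let $A$ be non-zero and proper, with $H^i(A)=0$ unless $-m\le i\le0$, where $m\ge1$. Then $\operatorname{per}A^+$ is generated by an object $T$ with $\operatorname{Hom}^i(T,T)=0$ unless $-m+1\le i\le0$.*

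Proof. Choose a basis $u_1,\dots,u_r$ of $\operatorname{Hom}(P,E)=H^0(A)$ with $u_1=1$. Let $u\colon P\to E^r$ have these components, and form a triangle
$$P\xrightarrow{\ u\ }E^r\xrightarrow{\ v\ }P'\longrightarrow P[1].$$
The object $T=P'\oplus E$ generates $\operatorname{per}A^+$. Since $E$ is exceptional, there are three graded Hom spaces to consider.

First, $\operatorname{Hom}^*(E,P)=0$ implies that
$$\operatorname{Hom}^*(E,P')=\operatorname{Hom}^*(E,E^r)=k^r,\tag{1}$$
which is concentrated in degree zero.

Second, apply $\operatorname{Hom}^*(-,E)$ to the triangle. By the choice of $u$, the map
$$\operatorname{Hom}^*(E^r,E)\to\operatorname{Hom}^*(P,E)=H^*(A)$$
is injective with image $H^0(A)$. Hence $\operatorname{Hom}^i(P',E)\cong H^{i-1}(A)$ for $i\le0$, and $\operatorname{Hom}^i(P',E)=0$ for $i>0$. This is the required range.

It remains to deal with $\operatorname{Hom}^*(P',P')$. We start with $\operatorname{Hom}^*(P,P')$. The map $\operatorname{Hom}^i(P,P)\to\operatorname{Hom}^i(P,E^r)$ sends $a$ to $(u_1a,\dots,u_ra)$. It is injective for every $i$, because $u_1=1$. Therefore the long exact sequence breaks up into short exact sequences
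$$0\to H^i(A)\to H^i(A)^r\xrightarrow{\ v\circ-\ }\operatorname{Hom}^i(P,P')\to0.\tag{2}$$
In particular, $\operatorname{Hom}^i(P,P')=0$ unless $-m\le i\le0$.

Now consider the exact sequence
$$\operatorname{Hom}^{i-1}(E^r,P')\to\operatorname{Hom}^{i-1}(P,P')\to\operatorname{Hom}^i(P',P')\to\operatorname{Hom}^i(E^r,P').$$
For $i\le-m$ and for $i\ge2$, its second term vanishes by (2) and its fourth term by (1). Thus $\operatorname{Hom}^i(P',P')=0$ in these degrees.

For $i=1$, the fourth term vanishes, and we have to show that the first map is surjective. By (2), any map $P\to P'$ has the form $vf$ with $f\colon P\to E^r$. The components of $f$ are linear combinations of the $u_j$, so $f=gu$ for some endomorphism $g$ of $E^r$. Then $vf=(vg)u$ lies in the image. This shows that $\operatorname{Hom}^1(P',P')=0$. ∎

**Proof of Theorem 1.** We use induction on $m$. If $m=0$, then $A$ is quasi-isomorphic to $B=H^0(A)$.

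For $m\ge1$, let $A'$ be the derived endomorphism algebra of the object $T$ in Lemma 2. It is proper, with cohomology in the degrees $-m+1,\dots,0$. By (a) and Lemma 1,
$$\operatorname{per}A'=\langle\operatorname{per}A,E\rangle,\qquad\delta(A')=\delta(A),$$
and $A'$ is smooth if and only if $A$ is smooth. Apply the induction hypothesis to $A'$. ∎

**Remark.** By (c), the algebra $B$ has exactly $m$ more simple modules than $H^0(A)$. This number does not depend on the dimensions of the negative cohomology groups.

## 3. Weights.

Let $A$ be a dg algebra with a weight grading. By a *weighted* complex, module or bimodule we mean one with a compatible weight grading. The shift of weights is denoted by $\langle w\rangle$. A weighted bimodule is *perfect* if it is compact in the derived category of weighted bimodules. Equivalently, it belongs to the thick subcategory generated by the bimodules $(A\otimes A)\langle w\rangle$.

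**Lemma 3.** *A weighted bimodule is perfect if and only if its underlying bimodule is perfect.*

Proof. The forgetful functor $U$ has a right adjoint $R$, given by $RY=Y[t,t^{-1}]$. Both functors are exact and preserve direct sums, so they remain adjoint on derived categories. Since $R$ preserves direct sums, $U$ preserves compact objects.

Conversely, assume that $UX$ is compact. For a weighted bimodule $Y$ we have $RUY\cong\bigoplus_wY\langle w\rangle$, naturally in $Y$. Thus $\operatorname{Hom}(X,-)$ is a direct summand of the functor $\operatorname{Hom}(X,RU-)=\operatorname{Hom}(UX,U-)$. The latter preserves direct sums, hence so does the former. ∎

We will need two standard constructions.

The first is *shearing*, which sends a weighted complex $V$ to $\widetilde V=\bigoplus_wV_w[w]$. With the Koszul sign rule, this is a monoidal self-equivalence of the category of weighted complexes. Thus $\widetilde A$ is a dg algebra with a weight grading, and
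$$H^i(\widetilde A_w)=H^{i+w}(A_w).\tag{3}$$
Shearing identifies weighted modules and bimodules over $A$ with those over $\widetilde A$, and it preserves perfect ones. The weight grading of $A$ is dominant precisely when $\widetilde A$ is connective.

The second is the *double cover*. For a weighted $\widetilde A$-bimodule $M$, let $M_{\rm ev}$ and $M_{\rm odd}$ be the sums of the components of even and of odd weight, and put
$$M^{(2)}=\begin{pmatrix}M_{\rm ev}&M_{\rm odd}\\M_{\rm odd}&M_{\rm ev}\end{pmatrix}.$$
Then $\widehat A=\widetilde A^{(2)}$ is a dg algebra, and $M^{(2)}$ is a bimodule over it.

**Lemma 4.** *Let $A$ be smooth and proper, with a dominant weight grading. Then $\widetilde A$ and $\widehat A$ are smooth, proper and connective.*

Proof. Only smoothness needs an argument. By Lemma 3, $A$ is perfect as a weighted bimodule. The same then holds for $\widetilde A$, so $\widetilde A$ is smooth, again by Lemma 3.

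Let $\epsilon_0,\epsilon_1$ be the diagonal idempotents of $\widehat A$, with indices read modulo 2. The exact functor $M\mapsto M^{(2)}$ sends $(\widetilde A\otimes\widetilde A)\langle w\rangle$ to
$$\bigoplus_{a=0,1}\widehat A\epsilon_a\otimes\epsilon_{a+w}\widehat A,$$
a direct summand of $\widehat A\otimes\widehat A$. Hence it sends perfect weighted bimodules to perfect bimodules. Since it sends $\widetilde A$ to $\widehat A$, we see that $\widehat A$ is smooth. ∎

## 4. The proof of Theorem 2.

Let $A$ be non-zero, smooth and proper, with a dominant weight grading. Then $\Lambda=H^0(\widetilde A)$ is a finite-dimensional $\mathbb Z$-graded algebra with $\Lambda_0=H^0(A_0)$.

We recall from [GG] that a primitive idempotent $e$ of $\Lambda_0$ remains primitive in $\Lambda$. The homogeneous elements of non-zero weight in the local ring $e\Lambda e$ are nilpotent, and therefore lie in its radical.

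Choose primitive idempotents $e_1,\dots,e_n$ of $\Lambda_0$ such that the $e_i\Lambda$ represent the isomorphism classes of indecomposable projective $\Lambda$-modules. Every indecomposable graded projective module is then a weight shift of some $e_i\Lambda$ [GG]. The idempotent $e_i$ defines weighted direct summands $P_i$ of $\widetilde A$ and $Q_i$ of $A$ in the derived categories, and these correspond to each other under shearing.

Define a matrix $C(t)$ over $\mathbb Z[t,t^{-1}]$ by
$$C(t)_{ij}=\sum_{l,w}(-1)^l\,t^w\dim e_jH^l(\widetilde A_w)e_i.$$
Then $C(1)$ is the Euler matrix of $P_1,\dots,P_n$. By (3), $C(-1)$ is the Euler matrix of $Q_1,\dots,Q_n$.

**Lemma 5.** *We have $\det C(-1)=\delta(\widetilde A)\,\delta(\widehat A)=\pm1$.*

Proof. By (c), $\delta(\widetilde A)=\det C(1)$.

The $\widehat A$-modules are the $\widetilde A$-modules with a weight grading modulo 2. Under this identification, the indecomposable summands of $\widehat A$ are the objects $P_i$ and $P_i\langle1\rangle$. They are pairwise non-isomorphic. Indeed, objects with different indices $i$ remain non-isomorphic when the weights are forgotten, and $e_i\Lambda e_i$ has no unit in its odd part.

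Write $C_{\rm ev}$ and $C_{\rm odd}$ for the sums of the even and of the odd coefficients of $C(t)$. Using (c) again, we get
$$\delta(\widehat A)=\det\begin{pmatrix}C_{\rm ev}&C_{\rm odd}\\C_{\rm odd}&C_{\rm ev}\end{pmatrix}=\det C(1)\cdot\det C(-1).$$
By Lemma 4, Theorem 1 and Eilenberg's theorem, both $\delta(\widetilde A)$ and $\delta(\widehat A)$ are $\pm1$. The assertion follows. ∎

Since $A$ need not be connective, we cannot invoke (c) for $A$ itself. Smoothness provides a substitute.

**Lemma 6.** *The classes of $Q_1,\dots,Q_n$ form a basis of $K_0(\operatorname{per}A)$.*

Proof. By Lemma 5 they are linearly independent. We show that they generate.

Let $\mathcal P$ consist of the direct summands of finite direct sums of the weighted bimodules $(\widetilde A\otimes\widetilde A)\langle w\rangle$. As $\widetilde A$ is connective, $\operatorname{Hom}^i(\mathcal P,\mathcal P)=0$ for $i>0$. Thus $\mathcal P$ is a silting subcategory of the category of perfect weighted bimodules. According to [AI], every object of a triangulated category with a silting subcategory $\mathcal P$ is a finite iterated extension of shifts of objects of $\mathcal P$. We apply this to the bimodule $\widetilde A$.

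Since $k$ is algebraically closed, the idempotents $e_i\otimes e_j$ of $\Lambda^{\rm op}\otimes\Lambda$ are primitive. Hence the indecomposable objects of $\mathcal P$ are the weight shifts of the bimodules $P_i'\otimes P_j$, where $P_i'$ is the summand of the left module $\widetilde A$ defined by $e_i$.

Now undo the shearing and forget the weights. It follows that the bimodule $A$ is a finite iterated extension of shifts of bimodules $Q_i'\otimes Q_j$, where $Q_i'$ is a direct summand of the left module $A$.

Let $X$ belong to $\operatorname{per}A$. Then $X=X\otimes_A^{\mathbf L}A$ is a finite iterated extension of shifts of the objects $(X\otimes_A^{\mathbf L}Q_i')\otimes Q_j$. The complex $X\otimes_A^{\mathbf L}Q_i'$ is a direct summand of the underlying complex of $X$, so it has finite-dimensional cohomology. Thus each of these objects is a finite direct sum of shifts of some $Q_j$. The class of $X$ therefore lies in the span of the classes of the $Q_j$. ∎

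**Proof of Theorem 2.** By Lemmas 5 and 6, $K_0(\operatorname{per}A)$ is free of rank $n$, and
$$\delta(A)=\det C(-1)=\delta(\widetilde A)\,\delta(\widehat A).$$
Lemma 4 and Theorem 1 provide finite-dimensional algebras $B_1,B_2$ of finite global dimension with $\delta(B_1)=\delta(\widetilde A)$ and $\delta(B_2)=\delta(\widehat A)$. Take $B=B_1\times B_2$. ∎

**Proof of the Corollary.** Theorem 2 shows that (i) implies (iv). Both (ii) and (iii) are special cases of (iv), and each of them contains (i) as a special case. ∎
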